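\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\Div}{\operatorname{div}}

\title{Stationary branch points and Xiao fibrations of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fibred surface, relative irregularity, Xiao's conjecture,
fixed part, bidouble cover, slope.}
\subjclass[2020]{14D06, 14J29, 14H40, 14E20.}

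\begin{document}

\begin{abstract}
We construct, for every even $g\geq 8$, non-isotrivial fibrations of genus $g$
over an elliptic curve with relative irregularity $g/2+1$. Hence Xiao's
conjectural bound $(g+1)/2$, which was known to fail in genus $4$, $6$ and $10$,
fails in every even genus $g\geq 4$. This solves a problem of Albano and Pirola.
It also shows that the modified bound conjectured by Barja, Gonz\'alez-Alonso and
Naranjo cannot be lowered for any $g\geq 4$. Our surfaces have ample canonical
class and positive index, and they violate the slope conjecture of Barja and
Stoppino.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If two double covers of a curve are given by $\sqrt h$ and $\sqrt\kappa$, their
fibre product has a third quotient, given by $\sqrt{h\kappa}$. The branch points
common to the first two covers are not branch points of the third. In this paper
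we let $h$ move while $\kappa$ stays fixed, and we use this cancellation to
produce families of Jacobians with a large fixed part.

\subsection{The construction}
We work over $\mC$. A \emph{fibration} is a surjective morphism $f\colon S\to B$
with connected fibres from a smooth projective surface to a smooth projective
curve. Its \emph{genus} $g$ is the genus of a general fibre, and its
\emph{relative irregularity} is $q_f=q(S)-g(B)$. It is \emph{isotrivial} if its
general fibres are isomorphic to each other. Following \cite{AP}, a non-isotrivial
fibration with
\[
q_f>\frac{g+1}{2}
\]
is called a \emph{Xiao fibration}.

Suppose that the general fibres of a fibration $f_0$ are double covers of a fixed
curve $C$. Some branch points, say $a$ of them, may be independent of the fibre.
We call them \emph{stationary}, and we call the other $b$ branch points
\emph{moving}; see Definition \ref{defbranch}. We prove:

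\begin{thml}
Let $f_0$ be as above, of genus $g_0$ and with $b>0$. Let $D\to C$ be a double
cover branched at the $a$ stationary points and at $m>0$ further points. Let $f$
be the fibration obtained by pulling back the fibres of $f_0$ to $D$. Then $f$ has
genus $g=4g(C)-3+a+b+m$ and
\[
2q_f-g\ \geq\ 2q_{f_0}-g_0+\frac{a-b}{2},
\]
with equality if $m>b$. Moreover, if $q_{f_0}>g(C)$ then $a\leq b$.
\end{thml}

See Proposition \ref{liftable} and Theorem \ref{basechange}. So in the extreme
case $a=b$ the genus can be made as large as we wish without lowering $2q_f-g$.
We observe that this case occurs, with $a=b=3$, for a known Xiao fibration of
genus $4$. This gives our main result.

\begin{thml}
For every even $g\geq 8$ there is a non-isotrivial fibration $f\colon S\to E$ of
genus $g$ over an elliptic curve with
\[
q_f=\frac g2+1.
\]
The canonical class of $S$ is ample, $K_S^2=24g-36$ and $\chi(\sO_S)=3g-6$.
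\end{thml}

See Theorem \ref{main}. The surface $S$ is an explicit bidouble cover of a blow-up
of $E\times E$, where $E$ is the Fermat cubic.

\subsection{Xiao-type problems}
Xiao proved in \cite{X1} that a non-isotrivial fibration over $\mP^1$ satisfies
$q_f\leq (g+1)/2$, and he conjectured the same inequality over any base. For an
arbitrary base he obtained $q_f\leq(5g+1)/6$ in \cite{X2}. Pirola \cite{P}
disproved the conjecture with a fibration having $(g,q_f)=(4,3)$. Albano and Pirola
\cite[Theorem 1.2]{AP} then found three more families, two with $(g,q_f)=(6,4)$ and
one with $(g,q_f)=(10,6)$. In the introduction of \cite{AP} they pose the problem
of finding Xiao fibrations of arbitrarily high genus.

All these examples lie in positive dimensional fibres of Prym maps. Grosselli and
Spelta \cite{GS} searched by computer for further examples of that kind among
Galois covers of $\mP^1$ of genus at most $12$, and recovered only the known ones.
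To our knowledge no Xiao fibration of genus different from $4$, $6$ and $10$ was
known. Theorem B solves the problem of Albano and Pirola. By the theorem of
\cite{X1}, the genus of its base is the smallest possible.

The known examples led to the \emph{modified Xiao conjecture}
\cite[Conjecture 1.1]{BGN}, which predicts that
\begin{equation}\label{modified}
q_f\leq\left\lceil\frac{g+1}{2}\right\rceil
\end{equation}
for every non-isotrivial fibration. Barja, Gonz\'alez-Alonso and Naranjo
\cite{BGN} proved it when the general fibre has maximal Clifford index; see also
\cite{FNP} for plane curves. The two conjectures differ only in even genus. Since
the counterexamples were confined to three genera, Xiao's original bound could
still have been true for all large $g$. Theorem B excludes this.

A related question concerns the slope
$\lambda_f=\omega_f^2/\deg f_*\omega_f$, where $\omega_f$ is the relative
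canonical sheaf. Barja and Stoppino \cite[Conjecture 1.1]{BS} conjectured that a
relatively minimal fibration which is not locally trivial and has $q_f<g-1$
satisfies
\begin{equation}\label{slope}
\lambda_f\geq\frac{4(g-1)}{g-q_f}.
\end{equation}
Lu and Zuo \cite{LZ} proved this for $q_f\leq g/9$, and they gave counterexamples
of odd genus with $q_f=(g+1)/2$. Our surfaces give counterexamples of even genus.

\begin{thml}
For every $g\geq4$ there is a non-isotrivial fibration of genus $g$ for which
\eqref{modified} is an equality. In particular Xiao's conjecture fails in every
even genus $g\geq4$. The conjecture of Barja and Stoppino fails in every even
genus $g\geq 8$.
\end{thml}

See Corollaries \ref{corslope} and \ref{corsharp}. We do not prove or disprove the
inequality \eqref{modified} itself.

\section{Double covers of a constant curve}

We use the following standard facts. If a finite group acts on the function field
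of a smooth projective variety, the invariant holomorphic forms are the
holomorphic forms on any smooth projective model of the quotient. For a fibration
$f\colon S\to B$, the identity component of the kernel of
$\mathrm{Alb}(S)\to J(B)$ has dimension $q_f$, and it is a quotient of the
Jacobian of a general fibre.

\subsection{Stationary and moving branch points}
Let $C$ and $B$ be smooth projective curves and let $h$ be a nonzero rational
function on $C\times B$. The \emph{branch curve} $\Delta_h$ is the sum of the prime
divisors along which $h$ has odd order. We write
\[
\Delta_h=N\times B+\Gamma+C\times V,
\]
where $N\subset C$ and $V\subset B$ are finite sets and no component of $\Gamma$
is a fibre of either projection.

\begin{defn}\label{defbranch}
The points of $N$ are the \emph{stationary branch points} of $h$. For general
$t\in B$, the points of $\Gamma\cap(C\times\{t\})$ are the \emph{moving branch
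points}. We denote by $a$ and $b$ the numbers of stationary and of moving branch
points.
\end{defn}

From now on we assume $b>0$. Let $S_h$ be the minimal resolution of the
normalization of $C\times B$ in $\mC(C\times B)(\sqrt h)$. It carries an involution
$\iota$, and the second projection induces a fibration $f_h\colon S_h\to B$ of genus
\begin{equation}\label{genush}
g_h=2g(C)-1+\frac{a+b}{2}.
\end{equation}
The $\iota$-invariant holomorphic $1$-forms come from $C\times B$. Hence
$q_{f_h}-g(C)$ is the dimension of the space of anti-invariant holomorphic
$1$-forms on $S_h$.

The Kodaira--Spencer class of a general fibre of $f_h$ is supported on the moving
ramification points. Deformations supported on a divisor were used to bound $q_f$
in \cite{GA} and \cite{BGN}. In our situation a direct argument is enough.

\begin{prop}\label{liftable}
If $a>b$ then $q_{f_h}=g(C)$.
\end{prop}

\begin{proof}
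Let $\alpha$ be an anti-invariant holomorphic $1$-form on $S_h$. Choose a small
general disc $U\subset B$ with coordinate $t$. Over $U$ the curve $\Delta_h$
consists of $a+b$ disjoint sections, and $S_h$ is the smooth double cover of
$C\times U$ branched along them. The vector field $\partial/\partial t$ of
$C\times U$ lifts to an $\iota$-invariant meromorphic vector field $v$, which is
holomorphic away from the ramification.

Near a branch section with local equation $x=p(t)$ we use coordinates $(s,t)$ with
$s^2=x-p(t)$. Then
\[
v=\frac{\partial}{\partial t}-\frac{p'(t)}{2s}\,\frac{\partial}{\partial s}.
\]
On a fibre, the function $\alpha(v)$ therefore has at most simple poles, and only
at the $b$ moving ramification points. At the $a$ stationary ones it is
holomorphic and odd in $s$, so it vanishes. Since $a>b$, we get $\alpha(v)=0$ on
every fibre over $U$.

Now consider a moving section, so that $p'$ is not identically zero. The form
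$\alpha$ is closed because $S_h$ is projective. Hence locally $\alpha=d\Phi$ with
$\Phi$ holomorphic and odd in $s$. Suppose $\Phi=c(t)s^k+O(s^{k+1})$ with $k\geq1$
and $c$ not identically zero. Then
\[
\alpha(v)=-\frac k2\,p'(t)c(t)s^{k-2}+O(s^{k-1})\neq0,
\]
a contradiction. So $\Phi=0$ and $\alpha=0$.
\end{proof}

\subsection{A base change formula}

\begin{lem}\label{characters}
Let $X\dashrightarrow Y$ be a dominant rational map of smooth projective varieties
which induces a Galois extension of function fields with group $(\mZ/2)^2$. Let
$Y_1,Y_2,Y_3$ be smooth projective models of the three intermediate fields. Then,
for every $i$,
\[
h^{i,0}(X)+2h^{i,0}(Y)=h^{i,0}(Y_1)+h^{i,0}(Y_2)+h^{i,0}(Y_3).
\]
The same relation holds for $\chi(\sO)$.
\end{lem}

\begin{proof}
Decompose $H^0(X,\Omega^i_X)$ into its four eigenspaces. The forms on $Y$ give the
invariant one. The forms on $Y_j$ give the sum of the invariant one and of the
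$j$-th nontrivial one.
\end{proof}

Let $R\subset C\setminus N$ be a set of $m>0$ points with $a+m$ even. Choose a
double cover $D\to C$ branched exactly along $N\cup R$, and write
$\mC(D)=\mC(C)(\sqrt\kappa)$. Let $S$ be a smooth projective model of
$\mC(C\times B)(\sqrt h,\sqrt\kappa)$ on which the map $f\colon S\to B$ is a
morphism.

\begin{thm}\label{basechange}
The map $f$ is a fibration of genus $g=4g(C)-3+a+b+m$, and
\[
2q_f-g=2q_{f_h}-g_h+\frac{a-b}{2}+2\delta,
\]
where $\delta=q(S_{h\kappa})-g(C)-g(B)\geq0$. If $m>b$ then $\delta=0$.
\end{thm}

\begin{proof}
On $C\times\{t\}$, for general $t$, the functions $h$, $\kappa$ and $h\kappa$ have
odd order at $a+b$, $a+m$ and $b+m$ points respectively. None of them is a square,
so the general fibre of $f$ is a connected $(\mZ/2)^2$-cover of $C$. It has
$a+b+m$ branch points, and the Hurwitz formula gives the value of $g$.

The three intermediate surfaces are birational to $S_h$, $D\times B$ and
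$S_{h\kappa}$. By Lemma \ref{characters},
\[
q_f=q_{f_h}+\bigl(g(D)-g(C)\bigr)+\delta
=q_{f_h}+g(C)-1+\frac{a+m}{2}+\delta.
\]
Hence $2q_f-g=2q_{f_h}-2g(C)+1-b+2\delta$, which is the stated formula by
\eqref{genush}. Finally, $h\kappa$ has $m$ stationary and $b$ moving branch
points. So $\delta=0$ for $m>b$, by Proposition \ref{liftable}.
\end{proof}

\section{A fibration of genus four}

We now give an example with $a=b=3$ and $2q_{f_h}-g_h=2$. Its fibres are the
curves $y^6=x(x-1)(x-\mu)$. It is known that their Jacobians have a fixed part of
dimension $3$. They belong to Pirola's family \cite{P}, and they form the Shimura
and Teichm\"uller curve of genus $4$; see \cite{FM}, \cite{Mo} and \cite{GM}. We
give an independent proof by explicit equations, because we need an elliptic base
and an exact description of the branch curve.

\subsection{Tangent lines to the Fermat cubic}
Let $E\subset\mP^2$ be the curve $x_0^3+x_1^3+x_2^3=0$, with origin the flex
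$(1:-1:0)$. The map
\[
\sigma(x_0:x_1:x_2)=(x_0:x_1:e^{2\pi i/3}x_2)
\]
is a group automorphism of order $3$. The quotient by $\sigma$ is
$\pi=(x_0:x_1)\colon E\to\mP^1$. The fixed points of $\sigma$ form the subgroup
$N=\{x_2=0\}$, of order $3$.

We denote the points of $Y=E\times E$ by $(x,t)$, with $t=(t_0:t_1:t_2)$. The second
factor will be the base of our fibrations. Put
\[
\ell_0=t_0(t_0^3+2t_1^3),\qquad \ell_1=-t_1(2t_0^3+t_1^3).
\]
These two forms have no common zero on $E$.

\begin{lem}\label{identity}
On $E\times E$ we have
\begin{equation}\label{key}
(t_0^2x_0+t_1^2x_1)^3+t_2^6x_2^3=(t_1x_0-t_0x_1)^2(\ell_1x_0-\ell_0x_1).
\end{equation}
Moreover $(\ell_0:\ell_1)=\pi(-2t)$.
\end{lem}

\begin{proof}
Substitute $t_2^6x_2^3=-(t_0^3+t_1^3)^2(x_0^3+x_1^3)$. Then both sides of
\eqref{key} are equal to
\[
-t_1^3(2t_0^3+t_1^3)\,x_0^3+3t_0^4t_1^2\,x_0^2x_1+3t_0^2t_1^4\,x_0x_1^2
-t_0^3(t_0^3+2t_1^3)\,x_1^3 .
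\]
The tangent line at $t$ is $t_0^2x_0+t_1^2x_1+t_2^2x_2=0$, and it cuts on $E$ the
point $t$ twice and the point $-2t$. If $t_2\neq0$, then $(x_0:x_1)$ is a
coordinate on this line, and the equation of $E$ restricts to a nonzero multiple
of the binary cubic above. This proves the second claim for $t_2\neq 0$, hence for
all $t$.
\end{proof}

Define
\[
h=\frac{\ell_1x_0-\ell_0x_1}{t_2^4\,x_2}\in\mC(Y),\qquad
\Gamma_k=\{(x,t):x=-2\sigma^k(t)\},
\]
and $\Gamma=\Gamma_0+\Gamma_1+\Gamma_2$. By Lemma \ref{identity} the numerator of
$h$ vanishes exactly where $\pi(x)=\pi(-2t)$. For general $t$ it has three simple
zeros on $E\times\{t\}$. Hence
\begin{equation}\label{divh}
\Div(h)=\Gamma-N\times E-4\,(E\times N).
\end{equation}
So $\Delta_h=N\times E+\Gamma$. There are three stationary and three moving branch
points, and $g_h=4$.

\begin{rmk}
The isogeny $(x,t)\mapsto(x+2t,\sigma^2(x)+2t)$ exhibits $\Delta_h$ as a pull-back
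of Hirzebruch's arrangement of four elliptic curves through the origin of
$E\times E$; see \cite{H}. We do not use this fact.
\end{rmk}

\subsection{Two anti-invariant forms}
Let $F_t$ be the fibre of $f_h\colon S_h\to E$ over a general point $t$, and put
$s=\sqrt h$.

\begin{lem}\label{varying}
The curve $F_t$ maps onto an elliptic curve $E_t$ whose $j$-invariant is a
nonconstant function of $t$.
\end{lem}

\begin{proof}
Put $\xi=x_0/x_1$ and $\zeta=x_2/x_1$, so that $\zeta^3=-(\xi^3+1)$. The function
$y=t_2^2\zeta^2s$ on $F_t$ satisfies
\[
y^2=-(\xi^3+1)(\ell_1\xi-\ell_0).
\]
This equation defines a double cover $E_t$ of $\mP^1$, branched at three fixed
points and at the moving point $\pi(-2t)$.
\end{proof}

\begin{prop}\label{seed}
The fibration $f_h$ is not isotrivial, and $q_{f_h}=3$.
\end{prop}

\begin{proof}
An abelian variety has only countably many elliptic quotients up to isomorphism.
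By Lemma \ref{varying}, the Jacobians $J(F_t)$ are therefore not all isogenous to
a fixed abelian variety. So $f_h$ is not isotrivial and $q_{f_h}\leq3$. It remains
to find two independent anti-invariant holomorphic $1$-forms on $S_h$.

Consider the following rational functions on $Y$:
\[
u=\frac{t_0^2x_0+t_1^2x_1}{t_2^2\,x_2},\qquad
w=\frac{t_1x_0-t_0x_1}{t_2\,x_2}.
\]
The identity \eqref{key} says that $u^3+1=w^2h$. Hence $(u,ws)$ is a rational map
from $S_h$ to the elliptic curve $v^2=u^3+1$. It is a morphism, since $S_h$ is
smooth. The pull-back of $du/v$ is the holomorphic form
\[
\eta=\frac{du}{ws},
\]
which is anti-invariant.

Let $\epsilon\in E$ be a point of order $2$. Denote by $h'$, $u'$, $w'$ the
pull-backs of $h$, $u$, $w$ under the translation $(x,t)\mapsto(x,t+\epsilon)$.
This translation preserves each $\Gamma_k$ and it preserves $N\times E$. By
\eqref{divh},
\[
\Div(h'/h)=4\,(E\times N)-4\,(E\times N_\epsilon),\qquad N_\epsilon=N+\epsilon.
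\]
The divisor $2N-2N_\epsilon$ on $E$ has degree $0$, and its points add up to
$-6\epsilon=0$. So it is principal, and $h'=\rho^2h$ for some rational function
$\rho$ of $t$ alone. It follows that $u'^3+1=(w'\rho s)^2$. As before we get an
anti-invariant holomorphic form on $S_h$,
\[
\eta'=\frac{du'}{w'\rho s}.
\]

We restrict both forms to $F_t$. In the chart $x_2=1$ let
$\vartheta=dx_0/x_1^2=-dx_1/x_0^2$. For fixed $t$ we have
\[
du=-t_2^{-2}(t_1x_0-t_0x_1)(t_1x_0+t_0x_1)\,\vartheta .
\]
Writing $t+\epsilon=(t_0':t_1':t_2')$, we obtain
\[
\eta|_{F_t}=-\frac{t_1x_0+t_0x_1}{t_2}\cdot\frac{\vartheta}{s},\qquad
\eta'|_{F_t}=-\frac{t_1'x_0+t_0'x_1}{t_2'\,\rho(t)}\cdot\frac{\vartheta}{s}.
\]
These are proportional only if $\pi(t+\epsilon)=\pi(t)$, that is, only if
$\sigma^k(t)-t=\epsilon$ for some $k$. This happens for finitely many $t$. Hence
$\eta$ and $\eta'$ are linearly independent.
\end{proof}

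\section{Xiao fibrations of large genus}

Theorem \ref{basechange} and Proposition \ref{seed} already give fibrations with
$2q_f-g\geq2$ in every even genus $g\geq8$. We now describe their minimal models
and compute their invariants.

\subsection{The bidouble cover}
Fix an odd integer $m\geq1$ and a set $R\subset E\setminus N$ of $m$ points. Let
$D\to E$ be a double cover branched exactly along $N\cup R$, given by
$\sqrt\kappa$. We regard $\kappa$ as a function of $x$ on $Y$.

The curves $\Gamma_k$, and the curves $\{p\}\times E$ for $p\in E$, are translates
of elliptic subgroups of $Y$ in four different directions. So two distinct such
curves meet transversally wherever they meet. Put
\[
\Sigma=\{(-2t,t): 2t\in N\}.
\]
This set has $12$ points, four on each component of $N\times E$. For $k\neq l$ we
have
\[
\Gamma_k\cap\Gamma_l=\Gamma_k\cap(N\times E)=\Sigma.
\]
The curve $R\times E$ does not meet $\Sigma$. If $H$ is the numerical class of
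$\{p\}\times E$, then $\Gamma_k^2=H^2=0$ and $\Gamma_k\cdot H=4$. Hence
\begin{equation}\label{numbers}
\Gamma^2=72,\qquad \Gamma\cdot H=12,\qquad(\Gamma+nH)^2=72+24n.
\end{equation}

\begin{lem}\label{third}
We have $q(S_{h\kappa})=2$ and $\chi(\sO_{S_{h\kappa}})=3m+9$.
\end{lem}

\begin{proof}
The branch curve of $h\kappa$ is $G=\Gamma+R\times E$. It is an effective divisor
with positive self-intersection on an abelian surface, so it is ample. Its
singularities are ordinary double and triple points. Thus the double cover
$\varphi\colon Y'\to Y$ branched along $G$ has only rational double points; see
\cite[III.7 and V.22]{BHPV}. So we may compute the cohomology of the structure
sheaf on $Y'$.

We have $\varphi_*\sO_{Y'}=\sO_Y\oplus M^{-1}$ with $M^{\otimes 2}=\sO_Y(G)$.
Kodaira vanishing gives $H^1(Y,M^{-1})=0$, hence $q=2$. Riemann--Roch and
\eqref{numbers} give $\chi=M^2/2=G^2/8=3m+9$.
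\end{proof}

Let $\beta\colon\widetilde Y\to Y$ be the blow-up of $\Sigma$, and let $\sE$ be the
sum of the twelve exceptional curves. Denote by $\widetilde\Gamma$, $\widetilde N$
and $\widetilde R$ the strict transforms of $\Gamma$, $N\times E$ and $R\times E$.
Along each exceptional curve $h$ has even order, by \eqref{divh}, and $\kappa$ has
odd order. So the branch curves on $\widetilde Y$ are
\begin{equation}\label{branchdata}
\widetilde\Gamma+\widetilde N\ \text{ for }h,\qquad
\widetilde N+(\widetilde R+\sE)\ \text{ for }\kappa,\qquad
\widetilde\Gamma+(\widetilde R+\sE)\ \text{ for }h\kappa.
\end{equation}
Let $\psi\colon S\to\widetilde Y$ be the normalization of $\widetilde Y$ in
$\mC(Y)(\sqrt h,\sqrt\kappa)$. This is a bidouble cover in the sense of \cite{Ca}.

\begin{prop}\label{invariants}
The surface $S$ is smooth and $K_S$ is ample. Moreover $K_S^2=24m+132$ and
$\chi(\sO_S)=3m+15$.
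\end{prop}

\begin{proof}
Each of the three divisors $\widetilde\Gamma$, $\widetilde N$ and
$\widetilde R+\sE$ is smooth, and their sum $\Delta$ has normal crossings. Suppose
that two of them cross, with local equations $y_1$ and $y_2$. By
\eqref{branchdata}, the cover is locally given by $\sqrt{y_1}$ and $\sqrt{y_2}$.
Hence $S$ is smooth, and $2K_S\sim\psi^*L$ with $L=2K_{\widetilde Y}+\Delta$.

We have $K_{\widetilde Y}=\sE$, $\widetilde\Gamma=\beta^*\Gamma-3\sE$ and
$\widetilde N=\beta^*(N\times E)-\sE$. Therefore
\[
L=\beta^*G+\widetilde N\equiv\beta^*\bigl(\Gamma+(m+3)H\bigr)-\sE,
\]
where $G=\Gamma+R\times E$. Since $\psi$ has degree $4$,
\[
K_S^2=L^2=72+24(m+3)-12=24m+132.
\]
The degree of $L$ is $1$ on each exceptional curve, and it is $12-4=8$ on each
component of $\widetilde N$. On any other irreducible curve it is positive, because
$G$ is ample and $\widetilde N$ is effective. By Nakai's criterion $L$ is ample,
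and so is $K_S$.

The surface $S_h$ is birational to the double cover of $\widetilde Y$ branched
along the smooth curve $\widetilde\Gamma+\widetilde N$. Half of the class of this
curve is $M_1\equiv\frac12\beta^*(\Gamma+3H)-2\sE$. We find $M_1^2=36-48=-12$ and
$M_1\cdot K_{\widetilde Y}=24$. Hence
\[
\chi(\sO_{S_h})=2\chi(\sO_{\widetilde Y})
+\tfrac12M_1\cdot(M_1+K_{\widetilde Y})=6.
\]
Since $\chi(\sO_Y)=\chi(\sO_{D\times E})=0$, Lemmas \ref{characters} and
\ref{third} give $\chi(\sO_S)=6+(3m+9)$.
\end{proof}

\subsection{The theorem}
The following is Theorem B of the introduction.

\begin{thm}\label{main}
Let $g\geq8$ be even, and let $S$ be the surface constructed above with $m=g-7$.
The map $f\colon S\to E$ induced by $(x,t)\mapsto t$ is a non-isotrivial fibration
of genus $g$ with $q_f=g/2+1$. The class $K_S$ is ample, and
\[
K_S^2=24g-36,\qquad\chi(\sO_S)=3g-6.
\]
\end{thm}

\begin{proof}
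We apply Theorem \ref{basechange} with $C=B=E$ and $a=b=3$. It shows that $f$ is a
fibration of genus $m+7=g$. We have $\delta=0$ by Lemma \ref{third}, and
$2q_{f_h}-g_h=2$ by Proposition \ref{seed}. Hence $2q_f-g=2$.

The general fibre of $f$ maps onto $F_t$, hence onto the curve $E_t$ of Lemma
\ref{varying}. A fixed curve maps onto only countably many elliptic curves up to
isomorphism. So $f$ is not isotrivial. The other claims follow from Proposition
\ref{invariants}.
\end{proof}

Note that $K_S^2=8\chi(\sO_S)+12$, so that $S$ has index $12$ for every $g$.

\begin{cor}\label{corslope}
For every even $g\geq8$ there is a relatively minimal non-isotrivial fibration of
genus $g$ with $q_f<g-1$ which violates \eqref{slope}.
\end{cor}

\begin{proof}
The fibration of Theorem \ref{main} is relatively minimal because $K_S$ is ample,
and $q_f=g/2+1<g-1$. Its base is elliptic, so $\omega_f^2=K_S^2$ and
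$\deg f_*\omega_f=\chi(\sO_S)$. Therefore
\[
\lambda_f=8+\frac{4}{g-2}\ <\ 8+\frac{8}{g-2}=\frac{4(g-1)}{g-q_f}.\qedhere
\]
\end{proof}

\begin{cor}\label{corsharp}
For every $g\geq4$ there is a non-isotrivial fibration of genus $g$ with
$q_f=\lceil(g+1)/2\rceil$. If $g\neq6$, its base can be taken to be an elliptic
curve.
\end{cor}

\begin{proof}
For $g=4$ use Proposition \ref{seed}, and for even $g\geq8$ use Theorem
\ref{main}. A Xiao fibration with $(g,q_f)=(6,4)$ is given in
\cite[Theorem 1.2]{AP}.

In odd genus the value $(g+1)/2$ is known to occur; see for instance \cite{LZ}. We
include a short construction for completeness. Let $\phi_1\colon C_1\to E$ and
$\phi_2\colon C_2\to E$ be double covers with $2$ and $g-3$ branch points, and let
\[
f=\phi_1+\phi_2\colon C_1\times C_2\to E.
\]
The general fibre is a connected $(\mZ/2)^2$-cover of $E$ with $g-1$ branch points,
so it has genus $g$. Moreover $q_f=2+(g-1)/2-1=(g+1)/2$. The critical points of
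$f$ are the pairs of ramification points, and they are nodes of the fibres. There
are no rational curves on $C_1\times C_2$. So $f$ has singular stable fibres, and
it is not isotrivial.
\end{proof}

\subsection{Examples}
The first case of Theorem \ref{main} is $m=1$. It gives fibrations of genus $8$
with $q_f=5$, on surfaces with $q=6$, $p_g=23$ and $K^2=156$. In general the fixed
part of the Jacobians of the fibres contains, up to isogeny, the Jacobian of $D$,
which has dimension $g/2-1$. The two remaining dimensions are given by the forms
$\eta$ and $\eta'$.

As $R$ and $t$ vary, the fibres of our fibrations fill a locus of dimension
$m+1=g-6$ in $\sM_g$. Indeed, a fibre admits only finitely many actions of
$(\mZ/2)^2$. Such an action determines the quotient curve together with its three
sets of branch points, one for each involution. Finally, only finitely many
automorphisms of the curve $E$ preserve $N$. So each fibre arises from finitely
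many pairs $(R,t)$.

Theorem A also shows the limit of the method. Take any $f_h$ as in Section 2, and
let $m>b$. If $q_{f_h}=g(C)$, then $2q_f-g=1-b\leq0$. If $q_{f_h}>g(C)$, then
$a\leq b$, and so $2q_f-g\leq2q_{f_h}-g_h$. Hence for $m>b$ this base change can
violate \eqref{modified} only if $f_h$ already does.

\end{document}
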